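# Occupational segregation in a Roy model with many sectors: the critical strength of composition preferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strong composition preferences must be to override comparative advantage in a Roy model with several groups, $J$ sectors and market clearing wages. Suppose potential incomes have scale $\sigma$ and depend on $d$ skills, and idiosyncratic tastes have scale $\tau\ge0$. The critical strength is then of order
$$\tau+\frac{\sigma J^{-2/d}}{\sqrt{\min\{d,\log J\}}}.$$
Well above this level, recruitment is almost completely segregated in the long run, from almost every initial condition and for every pattern of comparative advantage. Well below it, economies whose sectors have well separated skill requirements stay close to the earnings-only allocation. The protection that comparative advantage offers against segregation therefore vanishes as sectors become numerous. Fixed subsidies and temporary quotas leave our upper bound on long-run integration unchanged, and $K$ permanent quotas raise it by $K/J$.

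## Introduction

Measured occupational segregation rises as occupations are defined more finely. At the level of job titles within establishments, Bielby and Baron (1986) found it to be nearly complete. Women who enter a male occupation are often resegregated within it (Reskin and Roos, 1990). The causes matter for policy, and also for growth, since differences in occupational distributions are used to measure the misallocation of talent (Hsieh et al., 2019).

One explanation is comparative advantage, as in Roy (1951). Another is that workers care about the composition of their workplace, as in Schelling (1971) and Pan (2015). Schuh (2024) measures such preferences directly. Chen, Dong, Henry and Sidorov (2020, hereafter CDHS) combine the two forces in a model with two groups and two sectors. They show that composition preferences amplify the segregation due to comparative advantage. When these preferences are weak relative to the dispersion of incomes, a stable equilibrium lies near the earnings-only allocation, and a small quota can tip a segregated market toward it.

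This leaves open what "weak" means in a market with many jobs. We answer that question in a model with $G$ groups and $J$ sectors. Potential incomes are group-specific smooth functions of $d$ skills, which includes Roy's Gaussian model with arbitrary means and covariances. Logit taste shocks of scale $\tau$ may be present. Composition preferences have slope at least $c$, and may include a strong taste for parity. Let $I$ be the probability that two recruits of a randomly chosen sector belong to different groups. Our main result is that, for large $J$ and almost every initial condition, the long-run average of $I$ under $K$ quotas is at most
$$(G-1)\,\frac{\tau+C\theta}{c}+\frac KJ+\varepsilon,\qquad\text{where }\ \theta=\frac{\sigma J^{-2/d}}{\sqrt{\min\{d,\log J\}}}.$$
The constant $C$ depends only on $\varepsilon$ and on bounds for the relative sizes of groups and sectors. The order of $\theta$ is sharp jointly in $J$ and $d$. The coefficient of $\tau/c$ is exact, and the term $K/J$ has the right order. Without taste shocks, any fixed $c>0$ produces nearly complete segregation once sectors are numerous enough.

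The instability of integration is an old theme. See Miyao (1978), Bénabou (1993), Sethi and Somanathan (2004), and Carniglia and Escobar (2020), who show that coalitionally robust equilibria of a linear city are completely segregated. In random utility models, heterogeneity is the stabilizing force, and Brock and Durlauf (2002), Bayer and Timmins (2005) and Volpe (2026) give conditions for uniqueness, multiplicity or local stability. Davis, Gregory and Hartley (2022) find instability numerically in an estimated model with many neighborhoods. To our knowledge, no earlier result bounds long-run integration uniformly over patterns of comparative advantage, or identifies the scale $\theta$.

The proof requires neither a potential function nor convergence to equilibrium. A flow on a bounded set cannot expand volume indefinitely, and we show that integration forces expansion. Volume arguments are familiar in evolutionary game theory (Hofbauer and Sigmund, 1998; Cheung and Piliouras, 2019). The main work is a lower bound on most eigenvalues of the matrix of labor supply derivatives, which we derive from isoperimetric inequalities. This matrix is a graph Laplacian, as in semi-discrete optimal transport (Kitagawa, Mérigot and Thibert, 2019). The different behavior of logit and characteristics models with many alternatives is known in demand analysis (Berry and Pakes, 2007; see also Gabaix et al., 2016, for independent shocks). The exponent $2/d$ is that of optimal quantization (Zador, 1982).

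## 1. Roy model with composition preferences and many sectors

### 1.1. Description of the model

There are $G\ge2$ groups with masses $\mu_g$, and $J\ge2$ sectors with $q_j$ positions each, where $\sum_g\mu_g=\sum_jq_j=1$. A sector is the unit within which composition matters, such as an occupation, a firm or a job title.

**Assumption 1.** For some $\kappa\in(0,1)$, $\mu_g\ge\kappa$ and $\kappa/J\le q_j\le1/(\kappa J)$ for all $g$ and $j$.

In particular, $G\le1/\kappa$. An *allocation* is a nonnegative $J\times G$ matrix $n$ with row sums $q_j$ and column sums $\mu_g$. The composition of sector $j$ is the vector $s_j=n_j/q_j$. A member of group $g$ who enters the market chooses the sector that maximizes
$$Y_{jg}+\pi_j+u_{jg}(s_j)+\tau e_j.$$
Here $Y_{jg}$ is potential income, $\pi_j$ is an endogenous wage premium, and $u_{jg}$ is the composition payoff. The $e_j$ are independent centered standard Gumbel variables, independent of incomes. The pure Roy model has $\tau=0$.

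**Assumption 2.** Potential incomes are $Y_{jg}=y_{jg}(Z)$, where $Z$ is standard normal in $\mathbb R^d$. For some $\sigma>0$, each $y_{jg}$ is twice continuously differentiable, with $|\nabla y_{jg}|\le\sigma$ and Laplacian $|\Delta y_{jg}|\le\sigma\sqrt d$. If $\tau=0$, each difference $Y_{jg}-Y_{kg}$, $j\ne k$, has a bounded density.

Gaussian incomes with variances at most $\sigma^2$ and covariance rank at most $d$ correspond to affine $y_{jg}$. Nonlinear functions allow other distributions. Mean incomes are unrestricted, so groups may differ arbitrarily in average human capital and in the discrimination they face.

**Assumption 3.** Each $u_j=(u_{jg})_g$ is continuously differentiable on the interior of the simplex. For some $c>0$, $h\cdot Du_j(s)h\ge c|h|^2$ whenever $\sum_gh_g=0$.

We speak of *own-share preferences* when $u_{jg}$ depends only on the share of group $g$, with derivative at least $c$. These satisfy assumption 3, and include the specification $-c_g/s_g$ of CDHS. With two groups, assumption 3 only requires $u_{j1}-u_{j2}$ to have slope at least $2c$ in the share of group 1. For instance, it holds for
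$$u_{jg}(s)=cs_g-b(s_1-1/2)^2$$
and every $b$. When $b$ is large, everyone's ideal composition is close to parity. Composition payoffs may also be pecuniary, as with peer effects on productivity.

### 1.2. Equilibrium and stability

Given a matrix $u$ of composition payoffs, wages adjust so that a share $q_j$ of entrants chooses sector $j$. Let $X(u)$ be the resulting allocation of entrants. By lemma 1 in the appendix, it exists, is unique, and is Lipschitz in $u$. The *earnings-only allocation* is $x^e=X(0)$.

Workers retire at rate one and are replaced by entrants, who respond to current compositions. The workforce $n(t)$ and the entering cohort $x(t)$ satisfy
$$\dot n=x-n,\qquad x=X(u(n)).\tag{1.1}$$
Let $\Omega$ be the set of strictly positive allocations, with Lebesgue measure on its affine hull. Since $n(t)\ge e^{-t}n(0)$, paths that start in $\Omega$ remain there for all $t\ge0$.

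**Definition 1 (Equilibrium and stability).** An equilibrium is an allocation $n^*$ with $n^*=X(u(n^*))$. It may have zero entries if the $u_j$ extend continuously to the closed simplex. It is stable if, for each neighborhood of $n^*$, all paths that start in $\Omega$ sufficiently close to $n^*$ remain in that neighborhood.

**Definition 2 (Integration).** The integration index of an allocation is
$$I(x)=\frac1J\sum_j\Big(1-\sum_g(x_{jg}/q_j)^2\Big).$$

The index is zero exactly under complete segregation. Its employment-weighted version is at most $I/\kappa$. The *long-run average* of a quantity $f(t)$ is $\limsup_{T\to\infty}T^{-1}\int_0^Tf(t)\,dt$.

## 2. Amplification of occupational segregation with many sectors

### 2.1. The critical strength of composition preferences

Define
$$\theta:=\frac{\sigma J^{-2/d}}{\sqrt{\min\{d,\log J\}}}.\tag{2.1}$$
With two skills, $\theta$ is of order $\sigma/J$. For every $d$, we have $\theta\le\sigma/\sqrt{\log J}$.

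**Proposition 1 (Segregation).** For all $\varepsilon,\kappa\in(0,1)$, there is a constant $C=C(\varepsilon,\kappa)$ with the following property. Suppose assumptions 1–3 hold and $J\ge C$. Then the number
$$(G-1)\,\frac{\tau+C\theta}{c}+\varepsilon\tag{2.2}$$
is an upper bound for each of the following:

1. The long-run average of $I(x(t))$, for almost every $n(0)\in\Omega$.
2. The index $I(n^*)$, at every stable equilibrium.
3. The long-run average of $I(n(t))$, for almost every $n(0)\in\Omega$, if composition payoffs are bounded and either $G=2$ or preferences are own-share.

Comparative advantage stabilizes a mixed sector because most of its workers would lose income by leaving. With many sectors, the relevant loss is the gap between a worker's best and second best options. The proof shows that labor supply to a typical sector has a wage semi-elasticity of order at least $1/(\tau+\theta)$. When $c$ is large relative to $\tau+\theta$, a small change in composition therefore induces a larger change in recruitment.

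The next result gives the converse.

**Proposition 2 (Persistence of the earnings-only allocation).** Suppose $Y_{jg}=\alpha_{jg}+\beta_{jg}\cdot Z$ with $|\beta_{jg}|\le\sigma$. Suppose that, for some $\rho\in(0,1]$,
$$|\beta_{jg}-\beta_{kg}|\ge\rho\,\sigma J^{-1/d}\qquad\text{for all }g\text{ and }j\ne k.$$
If each group's composition payoffs lie in an interval of length $\bar c$, then on every path and at every date,
$$\sum_{j,g}|x_{jg}(t)-x^e_{jg}|\le\frac{4\bar c}{\rho^2(\tau+\theta)}.$$
Such loadings exist, with $\rho=1$, for every $J$ and $d$.

### 2.2. Amplification with identical groups

Suppose all groups have the same distribution of potential incomes, and $u_{jg}(s)=cs_g$. The balanced allocation $n^\circ_{jg}=q_j\mu_g$ is then both the earnings-only allocation and an equilibrium. This is why proposition 1 must exclude a null set of initial conditions. Write $I^\circ=I(n^\circ)=1-\sum_g\mu_g^2$.

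**Proposition 3 (Sharpness).** In this environment, under assumptions 1 and 2, the following hold.

1. Take a sequence of economies as in proposition 2, with $J\to\infty$ and with $\kappa,\rho,\mu$ fixed. If $c/(\tau+\theta)\to0$, then $I(x(t))\to I^\circ$ uniformly over paths and dates. If $c/(\tau+\theta)\to\infty$, the long-run averages of $I(x(t))$ and $I(n(t))$ tend to zero, uniformly outside null sets of initial conditions.
2. Suppose $G=2$ or the groups have equal masses. If $cI^\circ<(G-1)\tau$, then $n^\circ$ is stable. If $cI^\circ>(G-1)\tau$, then $n^\circ$ is unstable once $J$ exceeds a number that depends only on $c,\tau,\sigma,\kappa$ and $\mu$.

In part 1, the parameters $d,\sigma,\tau$ and $c$ may vary freely with $J$. Part 2 shows that the coefficient of $\tau/c$ in (2.2) cannot be reduced. The limiting stability threshold is exactly that of a logit economy with no comparative advantage.

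### 2.3. Exogenous wages

In CDHS, wages are fixed and sector sizes adjust. The corresponding model here has $\pi=0$, no constraint on row sums, and compositions $s_j=n_j/\sum_gn_{jg}$. The set $\Omega$ consists of positive matrices with column sums $\mu_g\ge\kappa$. Proposition 2 continues to hold, and the same scale governs segregation.

**Proposition 4.** Suppose wages are exogenous, assumption 2 holds, and preferences are own-share. For each $\varepsilon\in(0,1)$, there is a $C=C(\varepsilon,\kappa)$ such that, if $J\ge C$ and $c\ge C(\tau+\theta)$, the following hold for almost every $n(0)$.

1. The fraction of sectors that recruit more than $\varepsilon/J$ from each of at least two groups has long-run average at most $\varepsilon$.
2. Suppose also that $G=2$, both groups have the same Gaussian incomes, $u_{jg}(s)=cs_g$, and earnings-only sector sizes are at most $1/(\kappa J)$. Then $\sum_j\min_g(x_{jg}/\mu_g)$, which is one minus the dissimilarity index, has long-run average at most $2\varepsilon/\kappa$.

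## 3. Tipping and the limits of affirmative action

We return to market clearing wages. A *subsidy* adds a constant, specific to the group and the sector, to $Y_{jg}$. A *quota* is a constraint on entrants of the form
$$b_l\le\langle A_l,x\rangle\le b_l',$$
where $A_l$ is any $J\times G$ matrix. A floor on the share of women among all engineering recruits is one quota.

Quotas are enforced through shadow prices $\lambda_l$, which add $\sum_l\lambda_l(A_l)_{jg}$ to payoffs. The price $\lambda_l$ can be positive only if the lower bound binds, and negative only if the upper bound binds.

**Definition 3 (Policy).** A policy consists of subsidies and finitely many quotas that some allocation in $\Omega$ satisfies.

**Proposition 5 (Affirmative action).** Under any permanent policy with $K$ quotas, proposition 1 holds with the same constant $C$, after adding $K/J$ to (2.2). This remains true if any other policy is applied first for a finite time.

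The dependence on $K$ has the right order. With two equal groups, imposing parity in $K$ sectors gives $I\ge K/(2J)$.

CDHS call *nudge tipping* a move from a segregated equilibrium to a stable mixed one, triggered by a quota. When $J$ is large and $c\gg\tau+\theta$, no such nudge can integrate the market. Even a long period of parity quotas in every sector is followed by resegregation.

Permanent quotas on broad occupations do balance those aggregates, but recruitment remains segregated within them. To sustain integration with these instruments, the number of quotas must be proportional to the number of sectors. The alternative is to lower $c$, by changing workplace culture or by making transfers depend on current composition.

## 4. Empirical content of the threshold

Proposition 1 gives a restriction that does not require mean potential incomes to be identified. If a stable equilibrium without quotas has index $I>\varepsilon$, and $J\ge C$, then
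$$c\le\frac{(G-1)(\tau+C\theta)}{I-\varepsilon}.$$
Persistent integration across many sectors thus requires either very weak composition preferences or substantial idiosyncratic tastes. In a mixed logit model with many sectors, predictions about the survival of integration can rest almost entirely on the logit scale.

Segregation need not indicate much misallocation. Let $\tau=0$, with no policy. The market assignment maximizes total potential income plus $\langle u,x\rangle$ among assignments that fill all positions, since the sum of wage premia is the same for all of them. A cohort's income loss relative to the earnings-only assignment is therefore at most $\langle u,x-x^e\rangle\le\bar c$. When $\theta\ll c$ and $\bar c\ll\sigma$, segregation is nearly complete while the loss is a negligible fraction of $\sigma$. This carries Becker's (1957) distinction between segregation and discrimination over to an economy with heterogeneous talent.

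## 5. Discussion

Composition preferences should be compared with the income differences between neighboring jobs, which can be far smaller than the dispersion of incomes. The scale $\theta$ measures the largest resistance to segregation that $d$ skills can guarantee across $J$ sectors.

The results have limits. The constants are large and have not been optimized, so the bounds describe orders of magnitude. For general preferences with three or more groups, we control entering cohorts and stable equilibria, but not the workforce along paths that fail to settle. With exogenous wages, the general result counts sectors, and does not exclude a few very large mixed ones. Finally, entrants are myopic, and composition preferences are homogeneous within groups.

## Appendix A. Proofs of results in the main text

### A.1. Preliminaries

#### A.1.1. Market clearing

We allow $K\ge0$ quotas throughout. For a $J\times G$ matrix $v$, let
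$$W(v)=\sum_g\mu_g\,\mathbb E\max_j\,(Y_{jg}+v_{jg}+\tau e_j).$$
This function is convex, and $\nabla W(v)$ is the matrix of masses choosing each sector. The gradient is Lipschitz, by the logit formula if $\tau>0$ and by the bounded density assumption if $\tau=0$.

Write prices as $\zeta=(\pi,\lambda)$, normalized by $\sum_j\pi_j=0$. Define
$$(B\zeta)_{jg}=\pi_j+\sum_l\lambda_l(A_l)_{jg},\qquad R(\lambda)=\sum_l\max\{-\lambda_lb_l,-\lambda_lb_l'\},$$
$$\Psi(u)=\inf_\zeta\,\{W(u+B\zeta)-\pi\cdot q+R(\lambda)\}.\tag{A.1}$$
The first order conditions of this convex problem are market clearing, the quotas, and the sign conditions on $\lambda$.

**Lemma 1.** The infimum in (A.1) is attained. Every minimizer yields the same allocation $X(u)=\nabla\Psi(u)$, and $X$ is Lipschitz.

*Proof.* Let $x^\circ\in\Omega$ satisfy the quotas. Write the objective as
$$[W(u+B\zeta)-\langle B\zeta,x^\circ\rangle]+[\langle B\zeta,x^\circ\rangle-\pi\cdot q+R(\lambda)].$$
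The first bracket depends only on the class of $B\zeta$ modulo matrices with constant columns. It is continuous and coercive in that class, because $W(v)\ge\sum_g\mu_g\max_jv_{jg}-O(1)$ and $x^\circ>0$. The second bracket is nonnegative, convex and piecewise linear. By linear programming, its minimum over the $\zeta$ giving a fixed class is attained and is continuous in the class. Hence a minimizer exists.

The function $\Psi$ is convex. If $\zeta$ is a minimizer at $u$, then
$$\Psi(u+h)\le\Psi(u)+\langle\nabla W(u+B\zeta),h\rangle+L|h|^2,$$
with $L$ independent of $u$. Thus $\Psi$ has a Lipschitz gradient, equal to $\nabla W(u+B\zeta)$. ∎

#### A.1.2. Smooth economies

Call an economy *smooth* if $\tau>0$ and, when $K>0$, $R$ is replaced in (A.1) by a smooth strongly convex function.

Every economy is a limit of smooth ones. Replace $\tau$ by $\tau+\delta$, which raises $W$ by an amount in $[0,\delta\log J]$. Mollify $R$ and add $\delta|\lambda|^2$, so that $R\le R^\delta\le R+\delta(1+|\lambda|^2)$. Then $\Psi^\delta\to\Psi$ pointwise. Pointwise convergence of differentiable convex functions to a differentiable limit implies locally uniform convergence of their gradients (Rockafellar, 1970, Theorem 25.7). Hence $X^\delta\to X$ locally uniformly.

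In a smooth economy, the Hessian of $W$ is block diagonal across groups, $\mathbf H=\bigoplus_g\mu_gH_g$. The kernel of each $H_g$ consists of the constant vectors, by (A.3) below. The objective in (A.1) is therefore coercive with positive definite Hessian, and its minimizer $\zeta(u)$ is smooth. The first order condition in $\pi$ gives $X(u)\in\Omega$.

Let $Q=DX(u)$, which is symmetric and positive semidefinite. For a direction $h$, put
$$\zeta'=(\pi',\lambda')=D\zeta(u)h,\qquad w=h+B\zeta'.$$
Differentiating the first order conditions gives
$$Qh=\mathbf Hw,\qquad\langle h,Qh\rangle=\langle w,\mathbf Hw\rangle+\lambda'\cdot D^2R\,\lambda'.\tag{A.2}$$
It also shows that $\zeta'$ minimizes the last expression among all price changes.

#### A.1.3. A volume inequality

**Lemma 2.** Let $\Omega$ be a bounded, relatively open subset of an affine space. Let $F^\delta$ be continuously differentiable vector fields converging locally uniformly to a locally Lipschitz field $F$, with all forward paths remaining in $\Omega$. Suppose $\operatorname{div}F^\delta$ is uniformly bounded below. Let $\ell$ be a bounded Borel function such that
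$$\liminf_{\delta\to0}\operatorname{div}F^\delta(n^\delta)\ge\ell(n)\qquad\text{whenever }n^\delta\to n\in\Omega.$$
Then the long-run average of $\ell$ is at most zero along almost every path of $F$.

*Proof.* The time-$T$ map of $F^\delta$ is injective and maps $\Omega$ into itself. By Liouville's formula,
$$\int_\Omega\exp\Big(\int_0^T\operatorname{div}F^\delta(n^\delta(t))\,dt\Big)\,dn(0)\le\operatorname{vol}\Omega.$$
Paths converge as $\delta\to0$, by Gronwall's inequality. Two applications of Fatou's lemma give the same bound with $\ell(n(t))$ in the exponent. The initial conditions for which $\int_0^T\ell\,dt>2\log T$ thus have volume at most $T^{-2}\operatorname{vol}\Omega$. Apply the Borel–Cantelli lemma over integers $T$, and use the boundedness of $\ell$ between integers. ∎

### A.2. The elasticity of labor supply

In this subsection $\tau>0$. Fix one group, drop its index, and fix any payoff vector $v\in\mathbb R^J$. Set
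$$p_j(z)=\frac{e^{(y_j(z)+v_j)/\tau}}{\sum_ke^{(y_k(z)+v_k)/\tau}},\qquad P_j=\mathbb Ep_j,\qquad\omega_{jk}=\frac{\mathbb E[p_jp_k]}{\tau}.$$
The matrix $H=\partial P/\partial v$ satisfies
$$\tau H=\operatorname{diag}(P)-\mathbb E[pp^\top],\qquad h\cdot Hh=\sum_{j<k}\omega_{jk}(h_j-h_k)^2.\tag{A.3}$$
In particular, $\operatorname{tr}H\le1/\tau$. For a set $S$ of sectors, let $f_S=\sum_{j\in S}p_j$, $P(S)=\mathbb Ef_S$, and
$$\operatorname{cut}(S)=\sum_{j\in S,\,k\notin S}\omega_{jk}=\frac{\mathbb E[f_S(1-f_S)]}{\tau}.$$
Direct differentiation gives
$$\nabla f_S=\frac1\tau\sum_{j\in S,\,k\notin S}p_jp_k(\nabla y_j-\nabla y_k).\tag{A.4}$$
The field $\sum_jp_j\nabla y_j$ is bounded and has bounded divergence. Gaussian integration by parts, applied to it, yields
$$\frac1\tau\,\mathbb E\sum_{j<k}p_jp_k|\nabla y_j-\nabla y_k|^2=\mathbb E\sum_jp_j\,(Z\cdot\nabla y_j-\Delta y_j)\le2\sigma\sqrt d.\tag{A.5}$$

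In the next two lemmas, the constants and the meaning of "large $J$" depend only on $\eta\in(0,1)$.

**Lemma 3.** There is an $a>0$ such that the following holds for large $J$. If $S_1,S_2,\dots$ are disjoint sets of sectors with $P(S_i)\le1/(\eta J)$ and $\sum_i\mathbb Ef_{S_i}^2\ge\eta$, then $\sum_i\operatorname{cut}(S_i)\ge a/\theta$.

*Proof.* Write $f_i=f_{S_i}$, $\Gamma=\sum_i\operatorname{cut}(S_i)$ and $\Pi=\sum_i\mathbb E|\nabla f_i|$. Then
$$\Pi\le2\sigma\Gamma,\qquad\Pi^2\le4\sigma\sqrt d\,\Gamma.\tag{A.6}$$
The first inequality follows from (A.4). The second follows from (A.4), Cauchy–Schwarz and (A.5), since each unordered pair of sectors appears at most twice.

Let $\psi_i=(f_i-\eta/2)_+$. We have $|\nabla\psi_i|\le|\nabla f_i|$ almost everywhere, and $\sum_i\psi_i\le\sum_if_i\le1$. The inequality $f_i^2\le\eta f_i/2+\psi_i$ and Markov's inequality give
$$\sum_i\mathbb E\psi_i\ge\frac\eta2,\qquad\Pr(\psi_i>0)\le r_0:=\frac2{\eta^2J}.$$

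*Step 1. A bound independent of dimension.* Let $\mathcal G=\Phi'\circ\Phi^{-1}$, where $\Phi$ is the standard normal distribution function. The Gaussian isoperimetric inequality states that a set of Gaussian measure $r$ has Gaussian perimeter at least $\mathcal G(r)$ (Borell, 1975; Sudakov and Tsirelson, 1978). The function $\mathcal G$ is concave and vanishes at zero. By the coarea formula,
$$\mathbb E|\nabla\psi_i|\ge\int_0^1\mathcal G(\Pr(\psi_i>r))\,dr\ge\frac{\mathcal G(r_0)}{r_0}\,\mathbb E\psi_i.$$
Since $\mathcal G(r)/r\sim\sqrt{2\log(1/r)}$ as $r\to0$, for large $J$ we obtain
$$\Pi\ge\frac\eta2\sqrt{\log J}.\tag{A.7}$$

*Step 2. A bound that uses dimension.* The unit ball of $\mathbb R^d$ contains a cube of side $2/\sqrt d$. The Euclidean isoperimetric inequality therefore implies that a set of volume $V$ has perimeter at least $2\sqrt d\,V^{1-1/d}$. By the coarea formula, every nonzero, nonnegative, compactly supported Lipschitz function $f$ satisfies
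$$\int|\nabla f|\ge2\sqrt d\,\operatorname{vol}(f>0)^{-1/d}\int f.\tag{A.8}$$

Let $\varphi$ be the density of $Z$, and put $L=2/\sqrt\eta$. Choose a cutoff $\chi$ with values in $[0,1]$ and $|\nabla\chi|\le1$, equal to one for $|z|\le L\sqrt d$ and to zero for $|z|\ge(L+1)\sqrt d$. Since $\Pr(|Z|>L\sqrt d)\le\eta/4$, we have $\sum_i\mathbb E[\psi_i\chi]\ge\eta/4$.

The lower bound on $\varphi$ over the support of $\chi$ gives
$$\operatorname{vol}(\psi_i\chi\varphi>0)\le r_0\,(2\pi)^{d/2}e^{(L+1)^2d/2}.$$
Moreover, $r_0^{-1/d}\ge(\eta^2/2)J^{1/d}$, and
$$|\nabla(\psi_i\chi\varphi)|\le\varphi\,\big(|\nabla\psi_i|+(1+|z|)\psi_i\big).$$
Apply (A.8) to each nonzero $\psi_i\chi\varphi$ and sum. Using $\mathbb E(1+|Z|)\le2\sqrt d$, we get
$$\Pi\ge\sqrt d\,(bJ^{1/d}-2),\qquad b:=\frac{\eta^3e^{-(L+1)^2/2}}{4\sqrt{2\pi}}.\tag{A.9}$$

*Step 3. Conclusion.* If $bJ^{1/d}\ge4$, then (A.9) and (A.6) give
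$$\Gamma\ge\frac{b^2\sqrt d\,J^{2/d}}{16\sigma}\ge\frac{b^2}{16\theta}.$$
Otherwise $J^{2/d}<16/b^2$, and (A.7) and (A.6) give
$$\Gamma\ge\frac{\eta\sqrt{\log J}}{4\sigma}\ge\frac{\eta b^2}{64\theta}.$$
Take $a=\eta b^2/64$. ∎

**Lemma 4.** There are $a_1,a_2>0$ such that the following hold for large $J$.

1. Any family of at least $\eta J$ disjoint sets with $P(S_i)\ge\eta/J$ satisfies $\sum_i\operatorname{cut}(S_i)\ge a_1/(\tau+\theta)$.
2. At least $\#\{j:P_j\ge\eta/J\}-2\eta J$ eigenvalues of $H$ are no smaller than $\Lambda:=a_2/(J(\tau+\theta))$.

*Proof.* (1) Discard the sets with $P(S_i)>2/(\eta J)$. There are at most $\eta J/2$ of them. The remaining sets satisfy
$$\frac{\eta^2}2\le\sum_iP(S_i)=\sum_i\mathbb Ef_{S_i}^2+\tau\sum_i\operatorname{cut}(S_i).$$
Either the last term is at least $\eta^2/4$, or lemma 3 applies with parameter $\eta^2/4$. Both cases give the claim.

(2) We use a standard decomposition into highly connected subgraphs, as in Benczúr and Karger (2015). Put $\nu=a_1/(2J(\tau+\theta))$, and start with all sectors in one block. Whenever a block can be divided into two nonempty parts joined by total weight less than $\nu$, divide it.

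There are at most $J-1$ divisions, so the cuts of the final blocks sum to less than $2J\nu$. Call a final block heavy if $P(S)\ge\eta/J$. By part 1, fewer than $\eta J$ blocks are heavy. They contain every sector with $P_j\ge\eta/J$.

Let $H_S$ be the Laplacian formed from the weights internal to a final block $S$ of size $N$. Suppose it has $k$ eigenvalues below $\Lambda:=\nu\eta^2/4$. The projection on the span of their eigenvectors has a diagonal entry of at least $k/N$. Normalizing the corresponding column gives a unit vector $f$ with
$$f\cdot H_Sf\le\Lambda,\qquad\max_jf_j^2\ge k/N.$$

Order the numbers $|f_j|$ as $r_1\ge\dots\ge r_N$. For $i<i'$, we have $(r_i-r_{i'})^2\ge\sum_{l=i}^{i'-1}(r_l-r_{l+1})^2$. The first $l$ sectors in this order are joined to the rest of the block by weight at least $\nu$. Hence $\nu\sum_l(r_l-r_{l+1})^2\le\Lambda$. By Cauchy–Schwarz,
$$\frac{k-1}N\le r_1^2-r_N^2=\sum_l(r_l-r_{l+1})(r_l+r_{l+1})\le2\sqrt{\Lambda/\nu}=\eta.$$
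So $H_S$ has at least $N-1-\eta N$ eigenvalues no smaller than $\Lambda$. By (A.3), $H$ dominates the direct sum of the $H_S$. Summing over heavy blocks proves the claim, with $a_2=a_1\eta^2/8$. ∎

### A.3. Proof of propositions 1 and 5

Call sector $j$ *mixed* if $x_{jg}>\eta/J$ for at least two groups, and let $m_\eta(x)$ be the number of mixed sectors. Let $Q_{jj}$ be the $G\times G$ diagonal block of $Q$ for sector $j$, and put
$$\mathcal T=\sum_j\frac{\operatorname{tr}Q_{jj}}{q_j}.$$

**Lemma 5.** There is a $C=C(\varepsilon,\kappa)$ such that, in every smooth economy with $J\ge C$ and for every $u$,
$$(\tau+C\theta)\,\mathcal T\ge J\,I(X(u))-K-\varepsilon J.$$

*Proof.* Write $x=X(u)$ and $\xi_j=x_j/q_j$. Set $\eta=\varepsilon\kappa^3/9$, and let $a$ be the constant of lemma 3 for parameter $\eta^2$.

*Case 1: $\tau>\theta/a$.* For each group, $P_j\le1/(\kappa^2J)\le1/(\eta^2J)$ and $\operatorname{tr}H_g\le1/\tau<a/\theta$. Lemma 3, applied to singletons, forces $\sum_j\mathbb Ep_j^2<\eta^2$. By (A.3),
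$$\tau\mathbf H=\operatorname{diag}(x)-M,$$
where $M$ is positive semidefinite with trace at most $\eta^2$. At most $\eta J$ eigenvalues of $M$ exceed $\eta/J$.

In the notation of (A.2), let $E$ be the subspace of directions $h$ for which $\lambda'=0$ and $w$ is orthogonal to the corresponding eigenvectors. Its codimension is at most $K+\eta J$. For $h\in E$, we have $w_j=h_j+\pi_j'\mathbf 1$ and
$$\tau\langle h,Qh\rangle\ge\sum_jq_j\Big(\sum_g\xi_{jg}w_{jg}^2-\frac\eta\kappa|w_j|^2\Big).$$
Put $\bar w_j=\xi_j\cdot w_j$, so that $w_j=h_j-(\xi_j\cdot h_j)\mathbf 1+\bar w_j\mathbf 1$. Then
$$\sum_g\xi_{jg}w_{jg}^2=\operatorname{Var}_{\xi_j}(h_j)+\bar w_j^2,\qquad|w_j|^2\le8G|h_j|^2+2G\bar w_j^2.$$
Since $2G\eta/\kappa\le1$, it follows that on $E$,
$$\tau\langle h,Qh\rangle\ge\sum_jq_j\operatorname{Var}_{\xi_j}(h_j)-\frac{8\eta}{\kappa^2}\sum_jq_j|h_j|^2.$$

Take traces relative to the inner product with squared norm $\sum_jq_j|h_j|^2$. On the whole space, the form on the left is positive semidefinite with trace $\tau\mathcal T$. The variance form has trace $JI(x)$ and eigenvalues in $[0,1]$, so restricting it to $E$ lowers its trace by at most $K+\eta J$. Therefore
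$$\tau\mathcal T\ge JI(x)-K-\eta J-8\eta\kappa^{-3}J\ge JI(x)-K-\varepsilon J.$$

*Case 2: $\tau\le\theta/a$.* Each sector has a group with $x_{jg}\ge\kappa^2/J>\eta/J$. Hence at least $J+m_\eta(x)$ entries of $x$ exceed $\eta/J$, and so do the corresponding probabilities $x_{jg}/\mu_g$. By lemma 4, $\mathbf H$ has at least $J+m_\eta(x)-2\eta GJ$ eigenvalues no smaller than $\kappa\Lambda$.

By (A.2), $Q$ and $\mathbf H$ agree on the subspace $\{h:\zeta'=0\}$, whose codimension is at most $J+K$. By the minimax principle, $Q$ has at least $m_\eta(x)-K-2\eta GJ$ eigenvalues no smaller than $\kappa\Lambda$. Thus
$$\mathcal T\ge\kappa J\operatorname{tr}Q\ge\frac{\kappa^2a_2}{(1+1/a)\theta}\,\big(m_\eta(x)-K-2\eta GJ\big)_+.$$
A sector that is not mixed has $\max_g\xi_{jg}\ge1-\eta/\kappa^2$. Hence $JI(x)\le m_\eta(x)+2\eta J/\kappa^2$. Since $2\eta G+2\eta/\kappa^2\le\varepsilon$, the claim holds for $C\ge(1+1/a)/(\kappa^2a_2)$. Enlarge $C$ so that $J\ge C$ is large enough for lemmas 3 and 4. ∎

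#### A.3.1. Entering cohorts

Consider $F(n)=X(u(n))-n$ in a smooth economy. The tangent space $V$ of $\Omega$ consists of matrices with zero row and column sums. Its dimension is $(G-1)(J-1)$.

On the larger space $V_0$ of matrices with zero row sums, define $(Uh)_j=Du_j(s_j)h_j/q_j$. Then $DF=QU-\mathrm{Id}$ on $V$. The range of $Q$ lies in $V$, so $QU$ has the same trace on $V$ as on $V_0$.

Each block $Q_{jj}$ is positive semidefinite and annihilates $\mathbf 1$. Compute the trace of $Q_{jj}Du_j$ on $\mathbf 1^\perp$ in an orthonormal eigenbasis of $Q_{jj}$. By assumption 3, it is at least $c\operatorname{tr}Q_{jj}$. Lemma 5 now gives
$$\operatorname{div}F\ge c\mathcal T-(G-1)J\ge\frac{c\,\big(JI(x)-K-\varepsilon J\big)}{\tau+C\theta}-(G-1)J.\tag{A.10}$$

For a general economy, apply lemma 2 to the smooth approximations of section A.1.2, with $\ell$ equal to the right side of (A.10). Along almost every path, the long-run average of $I(x(t))$ is at most
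$$(G-1)\frac{\tau+C\theta}{c}+\frac KJ+\varepsilon.$$

#### A.3.2. Stable equilibria

Let $n^*$ be stable. Paths starting in a small enough neighborhood of $n^*$ keep $I(x(t))$ as close to $I(n^*)$ as we wish. The intersection of this neighborhood with $\Omega$ has positive measure, so one of these paths satisfies the bound. Hence $I(n^*)$ satisfies it too.

#### A.3.3. The workforce

Under the conditions of part 3, there is a bounded function $\mathcal U$ on $\Omega$ with $D\mathcal U(n)h=\langle u(n),h\rangle$ for $h\in V$. For two groups, take $\sum_jq_j\int_0^{s_{j1}}(u_{j1}-u_{j2})$. For own-share preferences, take $\sum_{j,g}q_j\int_0^{s_{jg}}u_{jg}$.

In the spirit of Hofbauer and Sandholm (2007), consider the bounded function
$$\mathcal L(n)=\Psi(u(n))-\langle u(n),n\rangle+\mathcal U(n).$$
Along (1.1), its derivative is $\langle x-n,U\dot n\rangle=\langle\dot n,U\dot n\rangle\ge c|\dot n|^2$. Hence $\int_0^\infty|x-n|^2dt<\infty$. Since $I$ is Lipschitz, $I(n(t))$ and $I(x(t))$ have the same long-run average.

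#### A.3.4. Subsidies and temporary policies

Subsidies preserve assumption 2, with the same $\sigma$ and $d$. A temporary policy generates the flow of a locally Lipschitz field. Its finite-time map is injective with a locally Lipschitz inverse, so the preimage of the exceptional null set is null. This completes the proof of both propositions. ∎

### A.4. Proof of proposition 2

By approximation, it suffices to consider smooth economies. For any group and any payoff vector, (A.5) gives
$$\sum_{j<k}\omega_{jk}|\beta_j-\beta_k|^2\le\mathbb E\max_j\beta_j\cdot Z\le\sigma\min\{\sqrt d,\sqrt{2\log J}\}.$$
The separation condition implies $\operatorname{tr}H=2\sum_{j<k}\omega_{jk}\le2\sqrt2/(\rho^2\theta)$. Together with $\operatorname{tr}H\le1/\tau$, this yields
$$\operatorname{tr}\mathbf H\le\frac4{\rho^2(\tau+\theta)}.$$

Fix $u=u(n(t))$, and differentiate $X(ru)$ in $r\in[0,1]$. By (A.2) with $h=u$, the derivative is $\mathbf Hw$. The minimizing property of $\zeta'$ gives
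$$2\langle w,\mathbf Hw\rangle\le2\langle u,\mathbf Hu\rangle\le\bar c^2\operatorname{tr}\mathbf H.$$
By (A.3) and Cauchy–Schwarz,
$$\|\mathbf Hw\|_1\le(\operatorname{tr}\mathbf H)^{1/2}\,(2\langle w,\mathbf Hw\rangle)^{1/2}\le\bar c\operatorname{tr}\mathbf H.$$
Integrating over $r$ proves the bound. With exogenous wages, the same argument applies with $w=u$.

Finally, take a maximal $\sigma J^{-1/d}$-separated subset of the ball of radius $\sigma$. The balls of radius $\sigma J^{-1/d}$ around its points cover that ball. Comparing volumes shows that it has at least $J$ points. ∎

### A.5. Proof of proposition 3

Part 1 follows from propositions 1 and 2, with $\bar c=c$, and the inequality $|I(x)-I^\circ|\le(2/\kappa)\|x-n^\circ\|_1$. Instability in part 2 follows from part 2 of proposition 1, by taking $\varepsilon<I^\circ-(G-1)\tau/c$ and using $\theta\le\sigma/\sqrt{\log J}$.

Suppose now that $cI^\circ<(G-1)\tau$. Then $\tau>0$ and the economy is smooth. At $n^\circ$, each group has choice probabilities $q$, so $H_g\le\operatorname{diag}(q)/\tau$. Use the trial price change $\pi_j'=-\mu\cdot h_j$ in (A.2), normalized by an irrelevant constant. This gives
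$$\langle h,Qh\rangle\le\frac1\tau\sum_jq_j\operatorname{Var}_\mu(h_j)\le\frac{I^\circ}{(G-1)\tau}\sum_jq_j|h_j|^2,$$
because the nonzero eigenvalues of $\operatorname{diag}(\mu)-\mu\mu^\top$ equal $I^\circ/(G-1)$ in the stated cases. Here $(Uh)_j=ch_j/q_j$. The eigenvalues of $QU-\mathrm{Id}$ are therefore real and at most $cI^\circ/((G-1)\tau)-1<0$. ∎

### A.6. Proof of proposition 4

(1) Now $X=\nabla W$. First let $\tau>0$, and write $N_j=\sum_gn_{jg}$. The map $n\mapsto X(u(n))$ is defined on all positive matrices, and its derivative has range in the tangent space of $\Omega$. Its trace can thus be computed coordinate by coordinate:
$$\operatorname{div}F=\sum_{j,g}\mu_g(H_g)_{jj}\,u_{jg}'(s_{jg})\,\frac{1-s_{jg}}{N_j}-G(J-1).$$
Every term in the sum is nonnegative.

Set $\eta=\varepsilon\kappa/4$. By part 1 of lemma 4, for each group, fewer than $\eta J$ sectors have both $P_j\ge\eta/J$ and $H_{jj}<a_1/(J(\tau+\theta))$. At most $\eta J$ sectors have $N_j>1/(\eta J)$. Discard all these sectors, of which there are at most $2G\eta J$.

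Two distinct groups satisfy $(1-s_{jg})+(1-s_{jg'})\ge1$. Each remaining mixed sector therefore contributes at least $\kappa\eta a_1c/(\tau+\theta)$, and
$$\operatorname{div}F\ge\frac{\kappa\eta a_1c}{\tau+\theta}\,\big(m_\eta(x)-2G\eta J\big)-GJ.$$
The function $m_\eta$ is lower semicontinuous, so lemma 2 applies for every $\tau\ge0$. Along almost every path, the long-run average of $m_\eta/J$ is at most
$$2G\eta+\frac{G(\tau+\theta)}{\kappa\eta a_1c}.$$
This is at most $\varepsilon$ for large $C$. Since $m_\varepsilon\le m_\eta$, the claim follows.

(2) Let $P_j(v)$ be the common choice probability. The set of triples $(v,Z,e)$ for which $j$ is optimal is convex, and the Gaussian and Gumbel densities are log-concave. Marginals of log-concave functions are log-concave (Prékopa, 1973), so $P_j$ is log-concave in $v$. With $s=(s_{j1})_j$,
$$P_j(cs)\,P_j(c\mathbf 1-cs)\le P_j(c\mathbf 1/2)^2=P_j(0)^2.$$
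Hence $\min_g(x_{jg}/\mu_g)\le1/(\kappa J)$ in every sector. It follows that
$$\sum_j\min_g\frac{x_{jg}}{\mu_g}\le\frac{m_\varepsilon(x)}{\kappa J}+\frac\varepsilon\kappa,$$
and part 1 completes the proof. ∎

## References

Bayer, P., and C. Timmins (2005). On the equilibrium properties of locational sorting models. *Journal of Urban Economics* 57, 462–477.

Becker, G. (1957). *The Economics of Discrimination*. University of Chicago Press.

Bénabou, R. (1993). Workings of a city: location, education, and production. *Quarterly Journal of Economics* 108, 619–652.

Benczúr, A., and D. Karger (2015). Randomized approximation schemes for cuts and flows in capacitated graphs. *SIAM Journal on Computing* 44, 290–319.

Berry, S., and A. Pakes (2007). The pure characteristics demand model. *International Economic Review* 48, 1193–1225.

Bielby, W., and J. Baron (1986). Men and women at work: sex segregation and statistical discrimination. *American Journal of Sociology* 91, 759–799.

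Borell, C. (1975). The Brunn–Minkowski inequality in Gauss space. *Inventiones Mathematicae* 30, 207–216.

Brock, W., and S. Durlauf (2002). A multinomial-choice model of neighborhood effects. *American Economic Review* 92(2), 298–303.

Carniglia, G. L., and J. Escobar (2020). A spatial theory of urban segregation. Working paper.

Chen, H., M. Dong, M. Henry, and I. Sidorov (2020). Occupational segregation in a Roy model with composition preferences. arXiv:2012.04485.

Cheung, Y. K., and G. Piliouras (2019). Vortices instead of equilibria in minmax optimization: chaos and butterfly effects of online learning in zero-sum games. *Conference on Learning Theory*.

Davis, M., J. Gregory, and D. Hartley (2022). Preferences over race, the inherent instability of neighborhoods in the United States, and the implications for public policy. Working paper.

Gabaix, X., D. Laibson, D. Li, H. Li, S. Resnick, and C. de Vries (2016). The impact of competition on prices with numerous firms. *Journal of Economic Theory* 165, 1–24.

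Hofbauer, J., and W. Sandholm (2007). Evolution in games with randomly disturbed payoffs. *Journal of Economic Theory* 132, 47–69.

Hofbauer, J., and K. Sigmund (1998). *Evolutionary Games and Population Dynamics*. Cambridge University Press.

Hsieh, C.-T., E. Hurst, C. Jones, and P. Klenow (2019). The allocation of talent and U.S. economic growth. *Econometrica* 87, 1439–1474.

Kitagawa, J., Q. Mérigot, and B. Thibert (2019). Convergence of a Newton algorithm for semi-discrete optimal transport. *Journal of the European Mathematical Society* 21, 2603–2651.

Miyao, T. (1978). Dynamic instability of a mixed city in the presence of neighborhood externalities. *American Economic Review* 68, 454–463.

Pan, J. (2015). Gender segregation in occupations: the role of tipping and social interactions. *Journal of Labor Economics* 33, 365–408.

Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Scientiarum Mathematicarum* 34, 335–343.

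Reskin, B., and P. Roos (1990). *Job Queues, Gender Queues*. Temple University Press.

Rockafellar, R. T. (1970). *Convex Analysis*. Princeton University Press.

Roy, A. (1951). Some thoughts on the distribution of earnings. *Oxford Economic Papers* 3, 135–146.

Schelling, T. (1971). Dynamic models of segregation. *Journal of Mathematical Sociology* 1, 143–186.

Schuh, R. (2024). Miss-allocation: the value of workplace gender composition and occupational segregation. Federal Reserve Bank of New York Staff Report 1092.

Sethi, R., and R. Somanathan (2004). Inequality and segregation. *Journal of Political Economy* 112, 1296–1321.

Sudakov, V., and B. Tsirelson (1978). Extremal properties of half-spaces for spherically invariant measures. *Journal of Soviet Mathematics* 9, 9–18.

Volpe, O. (2026). Discrete choice with generalized social interactions. arXiv:2610.27324.

Zador, P. (1982). Asymptotic quantization error of continuous signals and the quantization dimension. *IEEE Transactions on Information Theory* 28, 139–149.
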